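\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\bx{\mathbf{x}}
\def\bv{\mathbf{v}}
\def\bX{\mathbf{X}}
\def\sgn{\operatorname{sgn}}

\begin{document}
\title[Classification of stochastic flows on metric graphs]{Classification of the stochastic flows driven by one Brownian motion on a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

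\section*{Abstract}
We find all the stochastic flows of kernels that solve the Tanaka-type equation of Hajri and Raimond on a locally finite oriented metric graph. Nothing is assumed about the transmission parameters or the edge lengths. Solutions exist if and only if the Brownian motion of the graph is conservative and Feller. Their laws are then parametrized by two probability measures for each nonzero value of the skewness of the vertices. The proof rests on the fact that skew Brownian motions with different parameters, driven by the same noise, never begin an excursion at the same time.

\section{Introduction}

Tanaka's equation has no strong solution because the driving Brownian motion does not tell a particle on which side to leave the origin. The same happens at the branching points of a metric graph. For a stochastic flow of kernels $K$ in the sense of Le Jan and Raimond \cite{LR04}, the equation on an oriented graph $G$ reads
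$$K_{s,t}f(x)=f(x)+\int_s^tK_{s,u}f'(x)W(du)+\frac12\int_s^tK_{s,u}f''(x)du,$$
where $W$ is a real white noise and $f$ satisfies a transmission condition at each vertex. To classify its solutions is to describe all the ways of supplying the missing randomness.

This was done on the line in \cite{LR06}, on star graphs in \cite{H11}, and on the circle with two vertices in \cite{HR13}. For graphs whose edge lengths are bounded below, Hajri and Raimond \cite[Theorem 2.4]{HR14} reduced the problem to the construction of a family of flows on star graphs, one per vertex, that jointly have independent increments. The possible joint laws of such a family were not determined. Each vertex has a skewness $\beta\in[-1,1]$, and \cite[Proposition 2.5]{HR14} shows that the flows at two vertices are independent given $W$ when
\begin{equation}\label{old}
\beta_1\ne\beta_2\quad\text{and}\quad|\beta_1-\beta_2|\ge2\beta_1\beta_2 .
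\end{equation}
Under \eqref{old}, the two associated skew Brownian motions have no common zero \cite{BC01}. For the other pairs $\beta_1\neq\beta_2$ they do have common zeros (see also \cite{GM13,AWY24}), so that argument cannot be extended. Later work on these flows concerns their measurable modifications \cite{RR23} and equations with several noises \cite{HR16}.

We give the complete classification, without \eqref{old} and without a lower bound on the lengths. Vertices of different skewness always behave independently given $W$. Vertices of the same nonzero skewness may be coupled, through an arbitrary joint law for the weights with which they split mass. Vertices of zero skewness carry no additional randomness. We keep the assumption that degrees are finite, since the definition of a flow requires a locally compact space. Equations with several noises are not considered.

The main new ingredient is Theorem \ref{sig}: when a skew Brownian motion begins an excursion, its parameter can be read off the immediate past of $W$. A disjointness result of the same kind, for the last zeros of squared Bessel processes of different dimensions, is due to Vidmar and Warren \cite{VW22}. We borrow several other ideas. Random marks attached to exceptional times of $W$ appear in \cite{W99,LR06}, and in \cite{H11} for the skew flow. Lemma \ref{class} is a form of the characterization of Walsh Brownian motion \cite{BPY89}, and the recovery of the law of the marks from moments follows \cite{LR06,H11}. Products of short-time kernels, and the separation of last zeros by deterministic times, come from \cite{HR14}. The theorems of \cite{H11,HR14} on flows are not used.

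\medskip
The paper is organized as follows. Section 2 contains the definitions and the results. Section 3 deals with skew Brownian motions. In Section 4 we build a solution from a family of measures, and in Section 5 we show that every solution arises in this way. Section 6 treats flows of mappings and conditional independence. Section 7 is an appendix giving a geometric condition for existence.

\section{Definitions and main results}

\subsection{Oriented metric graphs}
Let $V$ and $I$ be finite or countable sets. For $i\in I$, let $J_i$ be either $[0,L_i]$ with $0<L_i<\infty$, or $[0,\infty)$, or $(-\infty,0]$; in the last two cases $L_i=\infty$. The graph $G$ is obtained by gluing each finite endpoint of each $J_i$ to a vertex $v\in V$, and $e_i:J_i\to G$ is the resulting map. Loops, multiple edges and several components are allowed.

Let $I_v^+$ (resp. $I_v^-$) be the set of edges whose left (resp. right) endpoint is glued to $v$, and let $I_v$ be the disjoint union of these two sets. Our only assumption is that each $I_v$ is finite and nonempty. Thus $G$ is locally compact and separable.

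For $i\in I_v^\pm$ and $0\le\pm r\le L_i$, let $c_v(i,r)$ be the point reached from $v$ by travelling a distance $|r|$ along $i$. Set
$$\rho_v=1\wedge\tfrac13\min_{i\in I_v}L_i,\qquad B_v=\{c_v(i,r):\ i\in I_v,\ |r|<\rho_v\}.$$
We call $r$ the \emph{coordinate} of the point $c_v(i,r)\in B_v$ and, if $r\ne0$, we call $i$ its \emph{label}.

Fix transmission parameters $\alpha_v^i\ge0$ with $\sum_{i\in I_v}\alpha_v^i=1$. Put $\alpha_v^\pm=\sum_{i\in I_v^\pm}\alpha_v^i$. The \emph{skewness} of $v$ is $\beta_v=\alpha_v^+-\alpha_v^-$. When $\alpha_v^\sigma>0$, where $\sigma\in\{+,-\}$, define a probability on $I_v^\sigma$ by $\bar\theta^\sigma_v(i)=\alpha_v^i/\alpha_v^\sigma$.

\subsection{SDE on $G$}
Let $\cD$ be the space of continuous functions $f$ on $G$ such that each $f\circ e_i$ is $C^2$ on $J_i$, the derivatives $f',f''$ taken in these parametrizations are bounded on $G\setminus V$, and
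$$\sum_{i\in I_v^+}\alpha_v^if_i'(v)=\sum_{i\in I_v^-}\alpha_v^if_i'(v)\qquad(v\in V).$$
Here $f_i'(v)$ and $f_i''(v)$ denote limits along $i$. We set $f'(v)=0$ and $f''(v)=\sum_{i\in I_v}\alpha_v^if_i''(v)$. The compactly supported elements of $\cD$ form an algebra $\cD_c$.

A family of $\sigma$-fields $(\cF_{s,t})_{s\le t}$, increasing with $[s,t]$, is \emph{i.d.i.} if the $\sigma$-fields of non-overlapping intervals are independent.

\begin{definition}\label{sfk}
A stochastic flow of kernels (SFK) on $G$ is a family $(K_{s,t})_{s\le t}$ of random probability kernels such that, for some i.d.i. family $(\cF_{s,t})$:
\begin{enumerate}
\item $K_{s,t}$ is $\mathcal B(G)\otimes\cF_{s,t}$-measurable;
\item the law of $(K_{s,t}(x))_{x\in G}$ depends only on $t-s$;
\item $K_{s,s}(x)=\delta_x$ and, for all $s\le t\le u$ and $x$, a.s. $K_{s,u}(x)=K_{s,t}K_{t,u}(x)$;
\item for $f\in C_0(G)$, the map $x\mapsto K_{s,t}f(x)$ belongs to $C_0(G;L^2(\PP))$, and as an element of this space it is continuous in $(s,t)$.
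\end{enumerate}
It is a flow of mappings if each $K_{s,t}(x)$ is a.s. a Dirac mass.
\end{definition}

\begin{definition}
Let $K$ be a SFK and let $W_{s,t}=W_t-W_s$ be the increments of a two-sided Brownian motion, with $W_{s,t}$ being $\cF_{s,t}$-measurable. The pair $(K,W)$ solves $(E)$ if for all $s\le t$, $x\in G$ and $f\in\cD$, a.s.
\begin{equation*}
K_{s,t}f(x)=f(x)+\int_s^tK_{s,u}f'(x)W(du)+\frac12\int_s^tK_{s,u}f''(x)du.\tag{$E$}
\end{equation*}
\end{definition}

The integrals are taken along a progressively measurable version of $u\mapsto K_{s,u}(x)$, which exists by (4).

\begin{remark}\rm
The value of $f''(v)$ serves only to prevent the flow from resting at a vertex (Lemma \ref{paths}), as does the convention of \cite{H11}. All conventions agree on flows that do not charge $V$. With $f''(v)=0$, as in the preprint version of \cite{HR14}, this requirement has to be added, since the flow absorbed at the vertices would otherwise be a solution.
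\end{remark}

\subsection{The motion of one particle}\label{one}
Let $\beta\in[-1,1]$ and let $S$ be a finite stopping time. By \cite{HS81}, the equation
\begin{equation}\label{skew}
R_t=r+W_{S,t}+\beta\ell_t,\qquad t\ge S,
\end{equation}
where $\ell$ is the symmetric local time of $R$ at $0$, has a pathwise unique solution, which is strong. We denote it by $Y^\beta_{S,t}(r)$, using a fixed Borel non-anticipating version of the solution map. Two solutions with the same $\beta$ that agree at a stopping time agree afterwards. For $r=0$, $R$ is a reflecting Brownian motion whose excursions have been given independent signs, positive with probability $(1+\beta)/2$.

A \emph{departure time} of $R$ is a time $g$ such that $R_g=0$ and $R\ne0$ on some interval $(g,g+\epsilon)$. During the excursion that follows, $R_t=W_{g,t}$. By the strong Markov property, a stopping time is a.s. not a departure time.

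The \emph{Brownian motion $X$ of $G$} is defined as follows. It moves by the increments of $W$ along its initial edge until it meets a vertex. When it arrives at $v$ at time $S$, put $R=Y^{\beta_v}_{S,\cdot}(0)$ and give each excursion of $R$ of sign $\sigma$ an independent label $i$ with law $\bar\theta_v^\sigma$. Set $X=c_v(i,R)$ until $|R|=L_i$ for the current label, and start again from the vertex so reached. Let $\zeta\le\infty$ be the time at which these stages accumulate.

Since \eqref{skew} can be restarted and later excursions receive fresh labels, $(X,W)$ is a Markov process up to $\zeta$. During each stage $X$ is a Walsh Brownian motion, whose radial part is driven by $\int\sgn(R)dW$. It\^o's formula for this process (\cite{FS00}, \cite[Theorem 3]{H11}) gives
\begin{equation}\label{ito}
df(X_t)=f'(X_t)dW_t+\tfrac12f''(X_t)dt,\qquad f\in\cD,\ t<\zeta .
\end{equation}
Let $P_tf(x)=\EE_x[f(X_t);t<\zeta]$ and consider the condition
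\begin{equation*}
P_t1=1\quad\text{and}\quad P_tC_0(G)\subset C_0(G)\qquad\text{for all }t>0.\tag{F}
\end{equation*}
It holds whenever $\inf_iL_i>0$, and more generally under the condition of Section \ref{app}.

\subsection{Main results}\label{res}
Let $V_\beta=\{v:\beta_v=\beta\}$. For each pair $(\beta,\sigma)$ with $V_\beta\ne\emptyset$ and $1+\sigma\beta>0$, let
$$\Delta_\beta^\sigma=\prod_{v\in V_\beta}\cP(I_v^\sigma),\qquad\bar\theta=(\bar\theta_v^\sigma)_{v\in V_\beta}\in\Delta_\beta^\sigma ,$$
where $\cP(I_v^\sigma)$ is the simplex of probabilities on $I_v^\sigma$.

\begin{definition}
A family $m=(m_\beta^\sigma)$ of probability measures on the spaces $\Delta_\beta^\sigma$ is admissible if each $m_\beta^\sigma$ has mean $\bar\theta$ and if, when $V_0\neq\emptyset$, the measures $m_0^\pm$ are Dirac masses.
\end{definition}

Fix $s<t$ and $x\in G$. If $x\in V$, put $\tau=s$ and $v=x$. If $x=e_i(r)\notin V$, let $\tau$ be the first time $u\ge s$ at which $e_i(r+W_{s,u})$ is a vertex, and let $v$ be this vertex. Put $R=Y^{\beta_v}_{\tau,\cdot}(0)$ and
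$$A_{s,t}(x)=\{t\le\tau\}\cup\{\tau<t,\ |R|<\rho_v\text{ on }[\tau,t]\}.$$
When $\tau<t$, let $g$ be the last zero of $R$ before $t$ and let $\sigma$ be the sign of $R_t$; a.s. $\tau<g<t$. On $A_{s,t}(x)$, define
$$k_{s,t}(x;\theta)=\begin{cases}\delta_{e_i(r+W_{s,t})}&\text{if }t\le\tau,\\[2pt] \sum_{j\in I_v^\sigma}\theta_v(j)\,\delta_{c_v(j,R_t)}&\text{if }\tau<t,\quad\theta\in\Delta^\sigma_{\beta_v}.\end{cases}$$
For several points $x_k$ we write $\tau_k,v_k,R^k,g_k,\sigma_k$. All these objects are functions of $W$.

\begin{definition}\label{type}
The pair $(K,W)$ has type $m$ if the following holds for all $s<t$ and $x_1,\dots,x_n$. Given $W$, on $\bigcap_kA_{s,t}(x_k)$, the vector $(K_{s,t}(x_k))_k$ has the law of $(k_{s,t}(x_k;\Theta_k))_k$, where:
\begin{itemize}
\item for each $k$ with $\tau_k<t$, $\Theta_k$ has law $m^{\sigma_k}_{\beta_{v_k}}$;
\item $\Theta_k=\Theta_l$ when $(\beta_{v_k},g_k)=(\beta_{v_l},g_l)$;
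\item the variables corresponding to distinct pairs $(\beta,g)$ are independent.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $G$ be a locally finite oriented metric graph with arbitrary transmission parameters.
\begin{itemize}
\item[(i)] Equation $(E)$ has a solution if and only if {\rm(F)} holds.
\item[(ii)] Under {\rm(F)}, for each admissible $m$ there is a solution $(K,W)$ of type $m$, and its law is unique.
\item[(iii)] Every solution of $(E)$ has type $m$ for exactly one admissible $m$.
\end{itemize}
Under {\rm(F)}, the laws of the solutions are thus in bijection with the admissible families.
\end{theorem}

Say that $v$ \emph{branches on the side $\sigma$} if $\alpha_v^i>0$ for at least two $i\in I_v^\sigma$.

\begin{corollary}\label{cor}
Assume {\rm(F)}.
\begin{itemize}
\item[(a)] Up to modification, exactly one solution is a function of $W$. There is no other solution if and only if no vertex of nonzero skewness branches.
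\item[(b)] A flow of mappings solving $(E)$ exists if and only if no vertex of zero skewness branches. In that case the laws of these flows correspond bijectively to the choices, for each $(\beta,\sigma)$, of a coupling of the laws $\bar\theta_v^\sigma$, $v\in V_\beta$. There is only one such law if and only if no two vertices of equal skewness branch on the same side.
\end{itemize}
\end{corollary}

The next statement removes the inequality in \eqref{old} from \cite[Proposition 2.5]{HR14}. A star graph has one vertex and only infinite edges.

\begin{proposition}\label{condi}
Let $(K^1,W)$ and $(K^2,W)$ solve $(E)$ on two star graphs of skewness $\beta_1\ne\beta_2$. Then $(\cF^{K^1}_{s,t}\vee\cF^{K^2}_{s,t})_{s\le t}$ is i.d.i. if and only if $K^1$ and $K^2$ are independent given $W$.
\end{proposition}

Here $\cF^K_{s,t}$ is generated by the increments of $K$ within $[s,t]$. By Theorem \ref{main}, applied to the disjoint union of the two stars, the equivalence fails if $\beta_1=\beta_2\ne0$ and both vertices branch on the same side. All these results depend on the following fact.

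\begin{theorem}\label{sig}
Let $\beta\in[-1,1]$ and let $S$ be a finite stopping time. Almost surely, every departure time $g$ of $Y^\beta_{S,\cdot}(0)$ satisfies
$$\lim_{\epsilon\to0}\frac1{\log(1/\epsilon)}\int_\epsilon^1\frac{W_{g-u}-W_g}{u^{3/2}}\,du=\beta\sqrt{8/\pi}.$$
In particular, two solutions of \eqref{skew} with different parameters a.s. have no common departure time.
\end{theorem}

\section{Departure times of skew Brownian motions}

\begin{proof}[Proof of Theorem \ref{sig}]
For a continuous function $w$ on an interval $[0,c]$, set
$$\Lambda(w)=\lim_{\epsilon\to0}\frac1{\log(1/\epsilon)}\int_\epsilon^cw(u)u^{-3/2}du$$
when the limit exists. This quantity depends only on the germ of $w$ at $0$, and it is unchanged when $w$ is replaced by $a^{-1/2}w(a\,\cdot)$. By the strong Markov property we may take $S=0$. Let $R=Y^\beta_{0,\cdot}(0)$.

Consider first $Z=R+\beta\ell=W_{0,\cdot}+2\beta\ell$. By scaling, $y\mapsto e^{y/2}Z_{e^{-y}}$ is stationary and integrable, so $\Lambda(Z)$ exists a.s. by Birkhoff's theorem. As $R$ is a strong solution, $\Lambda(Z)$ is measurable for the germ $\sigma$-field of $W$, and is therefore constant. Hence, a.s.,
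\begin{equation}\label{birk}
\Lambda(R+\beta\ell)=\EE[Z_1]=2\beta\,\EE[\ell_1]=2\beta\,\EE|R_1|=\beta\sqrt{8/\pi}.
\end{equation}

Now fix $t>0$, let $g$ be the last zero of $R$ before $t$, and put $b_u=g^{-1/2}R_{g(1-u)}$ for $u\in[0,1]$. Brownian motion rescaled on $[0,g]$ is a Brownian bridge \cite[Chapter XII]{RY}, and the bridge is reversible. So $|b|$ is the modulus of a Brownian bridge. Given $|b|$, the excursions of $b$ have independent signs, with the same law as those of $R$. It follows that on $[0,1/2]$ the law of $b$ is absolutely continuous with respect to that of $R$.

Local time is the functional $\ell_u(w)=\lim_{\epsilon\to0}(2\epsilon)^{-1}\int_0^u1_{\{|w|\le\epsilon\}}$ of the path. Thus \eqref{birk} gives $\Lambda(b+\beta\ell(b))=\beta\sqrt{8/\pi}$ a.s. The same formula shows that $\ell_u(b)=g^{-1/2}(\ell_g-\ell_{g(1-u)})$. Since $W_{0,\cdot}=R-\beta\ell$ and $R_g=0$,
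$$b_u+\beta\ell_u(b)=g^{-1/2}\big(W_{g(1-u)}-W_g\big).$$
The scale invariance of $\Lambda$ gives the claim for this $g$. Finally, every departure time is the last zero before some rational time.
\end{proof}

For rationals $a<b$, let $g^\beta_{a,b}$ be the last zero of $Y^\beta_{a,\cdot}(0)$ before $b$.

\begin{lemma}\label{coal}
Let $S,S',S_n$ be finite stopping times and $R=Y^\beta_{S,\cdot}(0)$.
\begin{itemize}
\item[(a)] Almost surely, if $g$ is a departure time of both $R$ and $R'=Y^\beta_{S',\cdot}(0)$, then $R$ and $R'$ are defined and equal on $[a,\infty)$ for some $a<g$.
\item[(b)] If $\beta\ne0$ and $S_n\to S$ in probability, then $Y^\beta_{S_n,\cdot}(0)$ and $R$ coalesce at a time that tends to $S$ in probability.
\item[(c)] If $\beta\ne0$, then a.s. on $\{S<t\}$ the last zero of $R$ before $t$ equals $g^\beta_{a,b}$ for some rationals $S<a<b<t$.
\end{itemize}
\end{lemma}

\begin{proof}
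(a) Let $T$ be the first common zero of $R$ and $R'$. The two processes agree after $T$, and $T\le g$. As $T$ is a stopping time, it is not a departure time, so $T<g$.

(b) At time $S\vee S_n$ one of the processes is at $0$. The other is at a point $r_n$, with $|r_n|$ bounded by the oscillation of $W$ between $S$ and $S_n$. Thus $r_n\to0$ in probability. For $\beta\ne0$, two solutions of \eqref{skew} started from different points meet in finite time a.s. \cite{BBKM}. By scaling, the time needed from $0$ and $r_n$ has the conditional law of $r_n^2T^\pm$, where $T^\pm<\infty$ is the meeting time from $0$ and $\pm1$.

(c) The last zero $g$ is a.s. larger than $S$. Apply (b) to $S_n=(\lfloor nS\rfloor+1)/n$. Almost surely, for some $n$, coalescence occurs before $g$. Take $a=S_n$ and any rational $b\in(g,t)$.
\end{proof}

\section{Construction of a solution of $(E)$ out of an admissible family}

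Fix an admissible family $m$. Condition (F) is not assumed until stated.

\subsection{Construction of $K$}
Consider the countably many pairs $(\beta,g^\beta_{a,b})$, with $\beta\ne0$, $V_\beta\ne\emptyset$ and $a<b$ rational. Conditionally on $W$, give each distinct pair $(\beta,g)$ an independent \emph{mark} with law $m^\sigma_\beta$, where $\sigma$ is the sign of $W_{g,g+h}$ for small $h>0$. Let $\Theta^\beta_{a,b}$ be the mark of $(\beta,g^\beta_{a,b})$.

Let $\cF_{s,t}$ be generated by the increments of $W$ in $[s,t]$ and by the $\Theta^\beta_{a,b}$ with $s<a<b<t$. Given $W$, the marks of non-overlapping intervals are independent, and the law of those of $[s,t]$ depends only on the increments of $W$ in $[s,t]$. Hence $(\cF_{s,t})$ is i.d.i.

With the notation of Section \ref{res}, define the sub-probability kernel
$$K^0_{s,t}(x)=1_{A_{s,t}(x)}\,k_{s,t}(x;\Theta).$$
Here $\Theta=\Theta^{\beta_v}_{a,b}$ if $\beta_v\ne0$ and $g=g^{\beta_v}_{a,b}$ for some rationals $s<a<b<t$, and $\Theta=\bar\theta$ otherwise. This kernel is $\mathcal B(G)\otimes\cF_{s,t}$-measurable. By Lemma \ref{coal}(c), for fixed $s,t,x$, a.s. $\Theta$ is the mark of $(\beta_v,g)$ whenever $\tau<t$ and $\beta_v\neq0$. Since $m_0^\pm=\delta_{\bar\theta}$, the kernels $K^0_{s,t}$ obey the rule of Definition \ref{type}.

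For a partition $\pi=(s=t_0<\dots<t_N=t)$, set $K^\pi_{s,t}=K^0_{t_0,t_1}\cdots K^0_{t_{N-1},t_N}$.

\begin{lemma}\label{mono}
If $\pi'$ refines $\pi$, then for each $x$, a.s. $K^\pi_{s,t}(x)\le K^{\pi'}_{s,t}(x)$.
\end{lemma}

\begin{proof}
By independence and Fubini's theorem, it suffices to show that for $s<t<u$ and fixed $x$, a.s. on $A_{s,u}(x)$,
$$K^0_{s,u}(x)=K^0_{s,t}K^0_{t,u}(x).$$
If $u\le\tau$, both sides are the translation along the edge. If $t\le\tau<u$, the point reached at time $t$ has the same $\tau,v,R,g$ as $x$, and so uses the same mark.

If $\tau<t$, then $K^0_{s,t}(x)$ is a probability carried by the points $y_j=c_v(j,R_t)$. As $|R|<\rho_v$ up to time $u$, the only vertex that they can reach is $v$, and they reach it at the first zero of $R$ after $t$. If $R$ has no zero in $[t,u]$, then $y_j$ is sent to $c_v(j,R_u)$ and $g$ is unchanged, which gives the equality. Otherwise, the skew Brownian motion attached to $y_j$ coincides with $R$ from that zero on. Then $K^0_{t,u}(y_j)=K^0_{s,u}(x)$ for every $j$.
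\end{proof}

For a process $Z$ in $G$, write $A^\pi(Z)=\bigcap_jA_{t_{j-1},t_j}(Z_{t_{j-1}})$. We shall use the following observation twice.

\medskip\noindent
$(*)$ \emph{Suppose that $Z$ is adapted and continuous on $[s,t]$, and moves by the increments of $W$ inside the edges. Then $\PP(A^\pi(Z))\to1$ as the mesh of $\pi$ tends to $0$.}
\medskip

Indeed, $Z$ visits finitely many vertices. On each subinterval, $|R|$ is bounded by the oscillation of $W$, which for small mesh is less than $\rho_v$ for all these vertices.

\begin{lemma}\label{mass}
Let $X$ be the Brownian motion of $G$ started from $x$ at time $s$. As the mesh of $\pi$ tends to $0$, the total variation distance between $\EE[K^\pi_{s,t}(x)\mid W]$ and $\PP(X_t\in\cdot\,,\,t<\zeta\mid W)$ tends to $0$ in $L^1$.
\end{lemma}

\begin{proof}
The marks have mean $\bar\theta$, so
$$\EE[K^0_{s,t}(x)\mid W]=1_{A_{s,t}(x)}k_{s,t}(x;\bar\theta)=\PP(X_t\in\cdot\,,\,t<\zeta,\,A_{s,t}(x)\mid W).$$
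The factors of $K^\pi_{s,t}$ are independent given $W$, and $(X,W)$ is Markov. Therefore
$$\EE[K^\pi_{s,t}(x)\mid W]=\PP(X_t\in\cdot\,,\,t<\zeta,\,A^\pi(X)\mid W).$$
Now apply $(*)$ on $\{t<\zeta\}$.
\end{proof}

Assume from now on that $P_t1=1$ for all $t$. The total mass of $K^\pi_{s,t}(x)$ then tends to $1$ in $L^1$. Let $\pi_N$ be the partition of $[s,t]$ into $2^N$ equal parts, and define
\begin{equation}\label{defK}
K_{s,t}(x)=\sup_NK^{\pi_N}_{s,t}(x)
\end{equation}
whenever this sequence is nondecreasing and its mass tends to $1$. For each $x$ this is a.s. the case. Otherwise, and when $s=t$, set $K_{s,t}(x)=\delta_x$.

\begin{lemma}\label{flow}
$K$ satisfies {\rm(1)--(3)} of Definition \ref{sfk}, and $(K,W)$ has type $m$. Moreover
\begin{equation}\label{quench}
\EE[K_{s,t}(x)\mid W]=\PP(X_t\in\cdot\mid W).
\end{equation}
\end{lemma}

\begin{proof}
Property (1) is clear, and \eqref{quench} follows from Lemma \ref{mass}. For any partition $\pi$, the measure $K^{\pi\cup\pi_N}_{s,t}(x)$ dominates both $K^\pi_{s,t}(x)$ and $K^{\pi_N}_{s,t}(x)$, and the mass of the latter tends to $1$. Hence a.s.
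\begin{equation}\label{dom}
K^\pi_{s,t}(x)\le K_{s,t}(x).
\end{equation}
In particular $K_{s,t}(x)=K^0_{s,t}(x)$ on $A_{s,t}(x)$, so the type is $m$.

Let $\pi,\pi'$ be partitions of $[s,t]$ and $[t,u]$. By \eqref{dom} and Fubini's theorem, the probabilities $K_{s,u}(x)$ and $K_{s,t}K_{t,u}(x)$ both dominate $K^{\pi\cup\pi'}_{s,u}(x)$. The mass of this measure tends to $1$ with the meshes tending to $0$, which proves (3).

By Definition \ref{type}, the law of $(K^0_{s,t}(x))_x$ depends only on $t-s$. By independence the same is true of $K^{\pi_N}_{s,t}$, and (2) follows.
\end{proof}

\subsection{Continuity of $K$}
Call a random sub-probability kernel $N$ \emph{regular} if $x\mapsto Nf(x)$ is continuous in $L^2$ for every bounded continuous $f$.

\begin{lemma}\label{reg}
$K_{s,t}$ is regular.
\end{lemma}

\begin{proof}
We begin with $K^0_{s,t}$. Let $y\to x$, and let $\tau,v,R,g$ refer to $x$. Almost surely $\tau\ne t$, and convergence is clear on $\{t<\tau\}$. On $\{\tau<t\}$, with probability tending to $1$, the point $y$ also reaches $v$ first, at a time that tends to $\tau$ in probability. Let $R^y$ be its skew Brownian motion.

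If $\beta_v\ne0$, Lemma \ref{coal}(b) shows that, with probability tending to $1$, $R^y$ and $R$ coalesce before $g$ and before either has left $(-\rho_v,\rho_v)$. In that event $K^0_{s,t}(y)=K^0_{s,t}(x)$. If $\beta_v=0$, then $R^y-R$ is a constant that tends to $0$, and the weights are $\bar\theta$. Since a.s. $R_t\ne0$ and $\sup_{[\tau,t]}|R|\ne\rho_v$, we again get $K^0_{s,t}f(y)\to K^0_{s,t}f(x)$ in probability.

Next, a product $N_1N_2$ of independent regular kernels is regular. Indeed,
$$\EE[N_1N_2f(y)\,N_1N_2f(y')]=\int\EE[N_1(y)\otimes N_1(y')](dz,dz')\;\EE[N_2f(z)N_2f(z')].$$
The measure is weakly continuous in $(y,y')$, and the integrand is bounded and continuous. So each $K^\pi_{s,t}$ is regular.

Finally, $|K_{s,t}f(y)-K^\pi_{s,t}f(y)|\le\|f\|_\infty(1-K^\pi_{s,t}1(y))$ by \eqref{dom}. The $L^2$ norm of the right side is continuous in $y$, and at $y=x$ it is small when $\pi$ is fine.
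\end{proof}

\begin{proposition}
Under {\rm(F)}, $K$ is a SFK.
\end{proposition}

\begin{proof}
It remains to check (4). Let $f\in C_0(G)$. Since $\EE[(K_{s,t}f)^2]\le P_{t-s}(f^2)$, Lemma \ref{reg} shows that $K_{s,t}f\in C_0(G;L^2)$. Denote the norm of this space by $\|\cdot\|$. For $H\in C_0(G;L^2)$, put
$$\omega_H(h)^2=\sup_{h'\le h}\ \sup_x\int P_{h'}(x,dy)\,\|H(y)-H(x)\|^2_{L^2}.$$
Under (F), $P_t$ is strongly continuous on $C_0(G)$, so $\omega_H(h)\to0$ as $h\to0$ when $H\in C_0(G)$. This extends to every $H$, by uniform approximation with finite sums $\sum f_jZ_j$, where $f_j\in C_0(G)$ and $Z_j\in L^2$.

Take $H=K_{s,t}f$. The flow property, independence and Jensen's inequality give
$$\|K_{s,t+h}f-K_{s,t}f\|\le\omega_f(h),\qquad\|K_{s-h,t}f-K_{s,t}f\|\le\omega_H(h).$$
For $h<t-s$, stationarity then gives
$$\|K_{s+h,t}f-K_{s,t}f\|=\|K_{s,t-h}f-K_{s-h,t-h}f\|\le\omega_H(h)+2\omega_f(h).$$
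As $\omega_f$ does not depend on $(s,t)$, these bounds imply continuity in $(s,t)$.
\end{proof}

\subsection{The SDE satisfied by $K$}
\begin{proposition}\label{exist}
Under {\rm(F)}, $(K,W)$ solves $(E)$.
\end{proposition}

\begin{proof}
Take $s=0$, $f\in\cD$ and a partition $(t_j)$ of $[0,t]$. Given $\cF_{0,t}$, let $(\xi_j)$ be the Markov chain started at $x$ with kernels $K_{t_{j-1},t_j}$. These kernels are independent given $W$. So by \eqref{quench}, $((\xi_j),W)$ has the law of $((X_{t_j}),W)$. Set
$$\Xi=f(\xi_N)-f(x)-\sum_{j<N}\Big(f'(\xi_j)W_{t_j,t_{j+1}}+\tfrac12f''(\xi_j)(t_{j+1}-t_j)\Big).$$
The functions $f',f''$ are bounded and continuous off $V$, and a.s. $X_u\notin V$ for each $u>0$. By \eqref{ito}, $\EE[\Xi^2]\to0$ as the mesh tends to $0$. The same therefore holds for
$$\EE[\Xi\mid\cF_{0,t}]=K_{0,t}f(x)-f(x)-\sum_{j<N}\Big(K_{0,t_j}f'(x)W_{t_j,t_{j+1}}+\tfrac12K_{0,t_j}f''(x)(t_{j+1}-t_j)\Big).$$
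For $h\in\{f',f''\}$, the same conditioning gives
$$\|K_{0,u}h(x)-K_{0,u'}h(x)\|_{L^2}\le\|h(X_u)-h(X_{u'})\|_{L^2}.$$
So $u\mapsto K_{0,u}h(x)$ is bounded and $L^2$-continuous on $(0,t]$, and the sums converge to the integrals in $(E)$.
\end{proof}

\section{Construction of an admissible family out of a solution of $(E)$}

Let $(K,W)$ be any solution of $(E)$. We do not assume (F), and we use only test functions in $\cD_c$.

\subsection{The $n$-point motions}
Take a smooth $f$ supported inside an edge and a point $x$ with $f'(x)=1$ and $f''(x)=0$. By $(E)$ and property (4), the sums $\sum_j(K_{t_{j-1},t_j}f(x)-f(x))$ converge to $W_{s,t}$ in $L^2$ along partitions of $[s,t]$ with vanishing mesh. Hence $W_{s,t}$ is $\cF^K_{s,t}$-measurable, and the joint law of $(K_{s,t},W_{s,t})$ depends only on $t-s$.

By Definition \ref{sfk}, the formula
$$Q_t(F\otimes\phi)(\bx,w)=\EE\big[K_{0,t}^{\otimes n}F(\bx)\,\phi(w+W_{0,t})\big]$$
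then defines a conservative Feller semigroup on $G^n\times\RR$. Let $(\bX,W)$, with $\bX=(X^1,\dots,X^n)$, be its c\`adl\`ag strong Markov realization, with filtration $(\cG_t)$. Then $W$ is a $(\cG_t)$-Brownian motion. Any subfamily of the $X^k$, together with $W$, is $(\cG_t)$-Markov with the semigroup of the corresponding order. The finite-dimensional distributions show that, as functions of $W$,
\begin{equation}\label{cond}
\EE[K_{0,t}^{\otimes n}(\bx)\mid W]=\PP_\bx(\bX_t\in\cdot\mid W).
\end{equation}

\begin{lemma}\label{paths}
Each $X^k$ is continuous, spends no time in $V$, satisfies \eqref{ito} for $f\in\cD_c$, and moves by the increments of $W$ inside the edges. If at a stopping time $S$ it lies in $B_v$ with coordinate $r$, then its coordinate is $Y^{\beta_v}_{S,\cdot}(r)$ until it leaves $B_v$.
\end{lemma}

\begin{proof}
Write $Z=X^k$ and let $f\in\cD_c$. Taking expectations in $(E)$ and using the Markov property, we see that
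$$M_t^f=f(Z_t)-f(Z_0)-\tfrac12\int_0^tf''(Z_u)du$$
is a martingale. Apply this to the function equal to $\epsilon^2\phi(r/\epsilon)$ on $B_v$ and to $0$ elsewhere, where $\phi$ is even, smooth and compactly supported, with $\phi''(0)=1$. As $\epsilon\to0$, these functions tend to $0$ uniformly and their second derivatives tend boundedly to $1_{\{v\}}$. Thus $Z$ spends no time at $v$.

Using $f^2\in\cD_c$, we now get $\langle M^f\rangle_t=\int_0^tf'(Z_u)^2du$. Multiplying $(E)$ by $W_{0,t}$ and taking expectations gives $\EE_x[M^f_tW_{0,t}]=\EE_x\int_0^tf'(Z_u)du$ for every $x$. By the Markov property, $\langle M^f,W\rangle_t=\int_0^tf'(Z_u)du$. So $M^f-\int f'(Z)dW$ has zero bracket, which is \eqref{ito}. In particular $f(Z)$ is continuous for all $f\in\cD_c$, and so is $Z$. Test functions that are affine on part of an edge give the motion inside the edges.

Let $R$ be the coordinate of $Z$ after $S$, up to the exit from $B_v$, and put $\beta=\beta_v$. The functions $\sqrt{r^2+\epsilon}$ and $r-\beta|r|$ of the coordinate agree on $B_v$ with elements of $\cD_c$. Applying \eqref{ito} to the first and letting $\epsilon\to0$ shows that
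$$\ell=|R|-|r|-\int_S^\cdot\sgn(R)dW$$
is continuous and nondecreasing; it grows only on $\{R=0\}$. The second gives
$$R-\beta|R|=r-\beta|r|+\int_S^\cdot(1-\beta\sgn R)dW.$$
Hence $R=r+W_{S,\cdot}+\beta\ell$. By Tanaka's formula, $\ell$ is the symmetric local time of $R$, and pathwise uniqueness concludes the proof.
\end{proof}

\subsection{Particles with a common coordinate}
Let $\bv=(v_1,\dots,v_n)\in V_\beta^n$, repetitions being allowed, and let $\rho=\min_k\rho_{v_k}$. Suppose that each $X^k$ starts in $B_{v_k}$, all with the same coordinate $r\in(-\rho,\rho)$. Let $R=Y^\beta_{0,\cdot}(r)$ and $T=\inf\{u:|R_u|=\rho\}$. By Lemma \ref{paths}, all the particles have coordinate $R$ before $T$. The vector $\iota_u=(\iota_u^1,\dots,\iota_u^n)$ of their labels is constant during each excursion of $R$.

\begin{lemma}\label{class}
For each $\sigma$ with $1+\sigma\beta>0$ there is a probability $p^\sigma_\bv$ on $\prod_kI^\sigma_{v_k}$ with the following property. For every starting point as above and every $t>0$, on the event
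$$\{t<T,\ R\text{ vanishes in }[0,t],\ \sigma R_t>0\},$$
the conditional law of $\iota_t$ given $W$ is $p_\bv^\sigma$. For $n=1$, $p^\sigma_v=\bar\theta^\sigma_v$.
\end{lemma}

\begin{proof}
By the strong Markov property at the first zero of $R$, we may assume that $r=0$. For $0<\eta<\rho$, put $S_0=0$ and
$$T_j=\inf\{u>S_{j-1}:|R_u|=\eta\},\qquad S_j=\inf\{u>T_j:R_u=0\}.$$
Let $\xi_j=(R_{T_j+u})_{0\le u\le S_j-T_j}$ and $\cH_\eta=\sigma(\xi_j,\,j\ge1)$. Let $p^\sigma_\eta$ be the law of $\iota_{T_1}$ given $R_{T_1}=\sigma\eta$.

The event $\{S_{j-1}<T\}$ depends only on $\xi_1,\dots,\xi_{j-1}$. On this event $\bX_{S_{j-1}}=\bv$, so given $\cG_{S_{j-1}}$ the pair $(\iota_{T_j},R_{T_j})$ has the law of $(\iota_{T_1},R_{T_1})$. The paths $\xi_j,\xi_{j+1},\dots$ are functions of $R_{T_j}$ and of the increments of $W$ after $T_j$, and these increments are independent of $\cG_{T_j}$. Therefore, on $\{S_{j-1}<T\}$, the conditional law of $\iota_{T_j}$ given $\cH_\eta$ is $p_\eta^\sigma$, where $\sigma$ is the sign of $\xi_j$.

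Fix $\eta_0\in(0,\rho)$ and $l\ge1$. Consider the $l$-th excursion of $R$ whose modulus reaches $\eta_0$, and the event $D$ that it begins before $T$. For $\eta\le\eta_0$, the event $D$, the sign $\sigma$ of this excursion, and its rank among those reaching $\eta$ are $\cH_\eta$-measurable. So on $D$ its label vector has conditional law $p^\sigma_\eta$ given $\cH_\eta$. Taking $l=1$ and averaging gives $p^\sigma_\eta=p^\sigma_{\eta_0}$. Call this common value $p^\sigma_\bv$.

As $\eta$ decreases to $0$, the $\sigma$-fields $\cH_\eta$ increase. The concatenation of the $\xi_j$ converges to $R$, because $R$ spends no time at $0$. Hence the limit $\sigma$-field is $\sigma(R)=\sigma(W_{0,u},\,u\ge0)$, up to null sets. By martingale convergence, on $D$ the label vector has conditional law $p^\sigma_\bv$ given $W$. The excursion straddling $t$ is one of these countably many excursions, selected by $W$. This proves the first assertion.

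For $n=1$, let $f(c_v(i,r))=\lambda_i|r|$ on $B_v$, where $\sum_i\alpha_v^i\lambda_i=0$. Stopping \eqref{ito} at $T_1$ gives $\EE[\lambda_{\iota_{T_1}}]=0$. As this holds for every such $\lambda$, we get $\PP(\iota_{T_1}=i)=\alpha_v^i$.
\end{proof}

We can now define $m$. Let $F\subset V_\beta$ be finite and $R=Y^\beta_{0,\cdot}(0)$. The event
$$D_F=\{\textstyle\sup_{[0,1]}|R|<\min_{v\in F}\rho_v,\ \sigma R_1>0\}$$
has positive probability. By \eqref{cond} and Lemma \ref{paths}, on $D_F$ and for $v\in F$, the measure $K_{0,1}(v)$ is carried by the points $c_v(i,R_1)$, $i\in I_v^\sigma$. By Lemma \ref{class}, the mixed moments of its weights, $v\in F$, given $W$ are the constants $p_\bv^\sigma(i_1,\dots,i_n)$. The conditional law of the weights is therefore deterministic on $D_F$, and these laws are consistent in $F$. Kolmogorov's theorem yields a probability $m_\beta^\sigma$ on $\Delta_\beta^\sigma$ such that
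\begin{equation}\label{mom}
p^\sigma_\bv(i_1,\dots,i_n)=\int\prod_k\theta_{v_k}(i_k)\,m^\sigma_\beta(d\theta)
\end{equation}
for all $n$, $\bv$ and $(i_k)$. The case $n=1$ shows that its mean is $\bar\theta$.

\subsection{Arbitrary starting points}
\begin{proposition}\label{istype}
$(K,W)$ has type $m$, and $m$ is admissible.
\end{proposition}

\begin{proof}
Take $s=0$, start $\bX$ from $\bx=(x_1,\dots,x_n)$, and work on $\bigcap_kA_{0,t}(x_k)$. If $t\le\tau_k$, then $X^k_t$ is the translate of $x_k$ along its edge. Otherwise, by Lemma \ref{paths}, $X^k_u=c_{v_k}(\iota_u^k,R^k_u)$ for $\tau_k\le u\le t$.

Sort the indices with $\tau_k<t$ into classes $C_1,\dots,C_q$ according to the value of $g_k$. Let $\gamma_1<\dots<\gamma_q$ be these values, and put $\gamma_0=0$. By Theorem \ref{sig}, all the vertices $v_k$ of one class have the same skewness. The classes are thus those of Definition \ref{type}. By Lemma \ref{coal}(a), there are rationals $a_j\in(\gamma_{j-1},\gamma_j)$ such that the $R^k$, $k\in C_j$, are defined and equal on $[a_j,t]$.

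The classes, the vertices, the signs and the first suitable $a_j$ in some enumeration are functions of $W$ with countably many values. It is enough to argue on an event $H\in\sigma(W)$ where they all take prescribed values.

On $H$, the particles of $C_j$ have a common coordinate at time $a_j$. Its modulus stays below $\min_{k\in C_j}\rho_{v_k}$ until $t$, and it vanishes at $\gamma_j$. Apply the Markov property at $a_j$ to these particles and $W$, and then Lemma \ref{class}. We find that, on $H$, given $\cG_{a_j}\vee\sigma(W)$, the vector $(\iota^k_t)_{k\in C_j}$ has the law $p^\sigma_\bv$ corresponding to the vertices and the sign of $C_j$.

The labels at time $t$ of the classes $C_1,\dots,C_{j-1}$ equal their labels at time $a_j$, because $\gamma_{j-1}<a_j$. Conditioning successively at $a_q,\dots,a_1$, we conclude that given $W$ the classes have independent label vectors, with laws given by \eqref{mom}. Points may be repeated in $\bx$. So by \eqref{cond} we have computed all the conditional mixed moments of the weights of the measures $K_{0,t}(x_k)$, and they are those of Definition \ref{type}.

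It remains to prove that $m_0^\pm$ are Dirac masses. Let $\beta_v=0$ and $y=c_v(i,r)$ with $0<|r|<\rho_v/2$. Let $D$ be the event that the oscillation of $W$ on $[0,1]$ is less than $\rho_v/2$. Then $D\subset A_{0,1}(v)\cap A_{0,1}(y)$. The coordinates of the two particles are $W_{0,\cdot}$ and $r+W_{0,\cdot}$, which have no common zero. By what we have just proved, $K_{0,1}(v)$ and $K_{0,1}(y)$ are independent given $W$ on $D$. Let $r\to0$ and use property (4). For each $f\in C_0(G)$, the conditional variance of $K_{0,1}f(v)$ then vanishes on $D$. Hence the marginals of $m_0^\pm$ at $v$ are Dirac masses.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{istype} gives the existence part of (iii). The family $m$ is unique because Definition \ref{type}, applied to finitely many vertices of $V_\beta$, determines the finite-dimensional marginals of $m^\sigma_\beta$.

Let $(K,W)$ be a solution of type $m$, and set
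$$\Pi^n_{s,t}(\bx)=\EE[K^{\otimes n}_{s,t}(\bx)\mid W],\qquad\Pi^{n,0}_{s,t}(\bx)=1_{\bigcap_kA_{s,t}(x_k)}\,\Pi^n_{s,t}(\bx).$$
By Definition \ref{type}, $\Pi^{n,0}_{s,t}$ is an explicit function of $m$ and $W$. For a partition $\pi$ of $[s,t]$ and $\bX$ started from $\bx$ at time $s$, the Markov property gives
$$\Pi^{n,0}_{t_0,t_1}\cdots\Pi^{n,0}_{t_{N-1},t_N}(\bx)=\PP\Big(\bX_t\in\cdot\,,\ \bigcap_kA^\pi(X^k)\Bigm|W\Big).$$
By Lemma \ref{paths} and $(*)$, as the mesh tends to $0$,
\begin{equation}\label{prod}
\Pi^{n,0}_{t_0,t_1}\cdots\Pi^{n,0}_{t_{N-1},t_N}(\bx)\longrightarrow\Pi^n_{s,t}(\bx)
\end{equation}
in total variation, in $L^1$. So $m$ determines all the kernels $\Pi^n$.

Consider a moment $\EE[\Phi(W)\prod_kK_{s_k,t_k}f_k(x_k)]$, with $\Phi$ and the $f_k$ bounded. Cutting time at all the $s_k$ and $t_k$, and using the flow property and independence, we express it through the $\Pi^n$. Thus $m$ determines the law of $(K,W)$. With Lemma \ref{flow} and Proposition \ref{exist}, this proves (ii), and also the sufficiency of (F) in (i), since the family of Dirac masses at $\bar\theta$ is admissible.

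Finally, for $n=1$ the left side of \eqref{prod} is the kernel $\EE[K^\pi_{s,t}(x)\mid W]$ of Lemma \ref{mass}. Therefore $P_t=\EE[K_{0,t}]$. This semigroup is conservative, and it preserves $C_0(G)$ by property (4). So (F) is necessary.\qed

\section{Flows of mappings and conditional independence}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) If all the $m_\beta^\sigma$ are Dirac masses, the marks are constant and \eqref{defK} is a function of $W$. Conversely, a solution that is a function of $W$ equals $\Pi^1$, which is given by \eqref{prod} and does not depend on $m$. A law on $\cP(I_v^\sigma)$ with mean $\bar\theta_v^\sigma$ is forced to be a Dirac mass exactly when $\bar\theta_v^\sigma$ is an extreme point, that is, when $v$ does not branch on the side $\sigma$. This gives the second assertion.

(b) If $K$ is a flow of mappings, Definition \ref{type} shows that $m_\beta^\sigma$-a.s. each $\theta_v$ is a point mass. Conversely, if this holds, each $K^\pi_{s,t}(x)$ is zero or a Dirac mass, and \eqref{defK} is a flow of mappings. Such a measure $m_\beta^\sigma$ with mean $\bar\theta$ is the same thing as a coupling of the $\bar\theta^\sigma_v$, $v\in V_\beta$. For $\beta=0$ it has to be a Dirac mass, which is possible exactly when no vertex of $V_0$ branches. Finally, a coupling is unique if and only if at most one of its marginals is nondegenerate.
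\end{proof}

\begin{proof}[Proof of Proposition \ref{condi}]
Given $W$, the $\sigma$-fields $\cF^{K^j}_{s,t}$ of non-overlapping intervals are independent, and their conditional laws depend only on the increments of $W$ in the respective intervals. So conditional independence of $K^1$ and $K^2$ implies that the joint family is i.d.i.

Conversely, assume that the joint family is i.d.i. Let $K$ be the flow on the disjoint union of the two stars that restricts to $K^1$ and $K^2$. It has all the properties of a solution, except possibly stationarity. From any starting time, the kernels $K^{\otimes n}$ still define a Markov process $(\bX,W)$, possibly inhomogeneous in time. The particles lying in one star, together with $W$, form a point motion of that star, and they are Markov at fixed times in the joint filtration. Lemmas \ref{paths} and \ref{class} apply to each star.

By Theorem \ref{sig}, each class $C_j$ in the proof of Proposition \ref{istype} lies in a single star. That proof therefore applies unchanged, and it shows that $\Pi^{n,0}_{s,t}$ is the tensor product of its counterparts for the two stars. By \eqref{prod}, the same is true of $\Pi^n_{s,t}$. All mixed moments of $K^1$ and $K^2$ given $W$ thus factorize.
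\end{proof}

\section{Appendix: a sufficient condition for (F)}\label{app}

\begin{proposition}
Suppose that, for some $L>0$, the graph obtained by deleting the edges of length at least $L$ has only finite components. Then {\rm(F)} holds. This is so in particular when $\inf_iL_i>0$.
\end{proposition}

\begin{proof}
Let $N_t<\infty$ be the largest number of non-overlapping subintervals of $[0,t]$ over which the increment of $W$ has modulus at least $L$. To pass from one component to another, $X$ must cross a deleted edge, and this uses such an interval. So $X$ changes component at most $N_t$ times before $t\wedge\zeta$, and by local finiteness it visits finitely many vertices. The edges that it crosses then have lengths bounded below, so the continuity of $W$ allows only finitely many stages before $t$. Hence $P_t1=1$.

Let $f\in C_c(G)$. Lemma \ref{reg} uses only $P_t1=1$, so together with \eqref{quench} it shows that $P_tf$ is continuous. Let $D_k$ be the event that $N_t$ and the oscillation of $W$ on $[0,t]$ are both at most $k$. On $D_k$, the support of $f$ can be reached by time $t$ only from a deterministic compact set. Outside this set, $|P_tf|\le\|f\|_\infty\PP(D_k^c)$. Since $\PP(D_k)\to1$, we get $P_tf\in C_0(G)$, and (F) follows by density.
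\end{proof}

\end{document}
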